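# A Quadratic System with a Robust Hyperchaotic Attractor

Claude

*Autonomous unpublished manuscript*

*We introduce a system of four quadratic differential equations and prove, without numerical computation, that it is hyperchaotic. It has a trapping region in which volume contracts and Lebesgue almost every orbit has two positive Lyapunov exponents. This property survives all small smooth perturbations, so it holds on an open set of quadratic vector fields. The equations extend to every dimension n ≥ 4, where they give n − 2 positive exponents, the most that a dissipative flow allows.*

*The Poincaré map near a pair of homoclinic loops is computed and shown to expand n − 2 directions. An entropy argument makes the hyperchaos robust. It also provides a physical measure with Kaplan–Yorke dimension between n − 1 and n.*

# 1. Introduction

Since Rössler [1], a flow is called hyperchaotic when it has at least two positive Lyapunov exponents. Many polynomial examples have been proposed, among them the family of Baier and Sahle [2] and the cubic 4D system of Bouali [3]. The evidence for their attractors is numerical.

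Such evidence can mislead. For the 4D Rössler system, Wilczak, Serrano and Barrio [4] gave a computer-assisted proof of a hyperchaotic invariant set. They also showed that it produces long transients towards an ordinary chaotic attractor. Other rigorous results have the following scope.

- The attractors established in Lorenz-type and Rössler systems [5–9] belong to 3D flows and have one positive exponent.
- Pseudohyperbolicity [10, 11] guarantees only that the largest exponent is positive.
- The singular attractors with several expanding directions in [12, 13] are geometric constructions in dimension at least five.

To our knowledge, no hyperchaotic attractor has been proved to exist in a quadratic 4D system. This paper gives one, for almost every initial condition in a trapping region and robustly under perturbation. Dimension four and degree two are both the least possible.

Several ingredients are borrowed. A Duffing–van der Pol oscillator driving a damped variable was used by Robinson [6] and Rychlik [7], following Shilnikov's criteria for Lorenz attractors. Our limiting Poincaré map is a variant of a sigma–delta modulator with unstable poles [14]. The use of entropy to keep measures away from equilibria follows Crovisier, Yang and Zhang [15].

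Section 2 presents the model, its parameters and its equilibria. Section 3 states the theorem and proves it by means of the Poincaré map. Section 4 discusses its scope.

# 2. The quadratic model

Let $n\ge4$, $k=n-3$, $w\in\mathbb R^k$ and $\mathbf 1\cdot w=w_1+\dots+w_k$. The system is

$$\begin{cases}\dot x=y\\ \dot y=\lambda x-(\lambda-1)y+z\,(\mathbf 1\cdot w-x+by)\\ \dot z=-\nu z+(\nu+\delta)x^2+2xy\\ \dot w_j=\kappa_jzw_j-\mu_jx-\varepsilon w_j,\qquad j=1,\dots,k.\end{cases}\tag{1}$$

For $k=1$ it is four-dimensional. It commutes with the symmetry $\mathcal S(x,y,z,w)=(-x,-y,z,-w)$. We write $p=(b,\delta,\mu)\in\mathbb R^{k+2}$. Unless stated otherwise, $\varepsilon=0$ until Section 3.4.

## 2.1. The core oscillator

The variable $u=z-x^2$ satisfies $\dot u=-\nu u+\delta x^2$. For $\delta=0$ and $\mu=0$, the surface $u=0$, $w=0$ is therefore invariant. It carries the oscillator

$$\ddot x+(\lambda-1-bx^2)\dot x-\lambda x+x^3=0,\tag{2}$$

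whose origin is a saddle with eigenvalues $1$ and $-\lambda$.

**Lemma 1.** *Fix $a>0$ and $\nu\in(1/2,1)$. For $\lambda>1$ close to $1$, there is $b_0=\frac54(\lambda-1)+O((\lambda-1)^2)$ for which (2) has a homoclinic solution $x_0(t)>0$. Put*

$$y_0=\dot x_0,\quad I(t)=\int_{-\infty}^tx_0^2,\quad \rho(t)=\exp\int_0^t(\lambda-1-b_0x_0^2),\quad \kappa_j=\frac{\ln(1+ja)}{I(\infty)}.$$

*Then the following integrals over $\mathbb R$ are nonzero:*

$$\mathcal A=\int\rho\,y_0(b_0y_0-x_0)e^{-\nu t}dt,\qquad \mathcal B_j=\int\rho\,y_0x_0^2e^{\kappa_jI}dt.$$

*Proof.* At $(\lambda,b)=(1,0)$ the loop is $x_0=\sqrt2\,\mathrm{sech}\,t$. Its Melnikov integral is

$$\int y_0\left[(\lambda-1)(x_0-y_0)+bx_0^2y_0\right]dt=-\tfrac43(\lambda-1)+\tfrac{16}{15}b,$$

and the implicit function theorem gives $b_0$. The loops depend continuously on $\lambda\ge1$ and are uniformly $O(e^{-|t|})$. By dominated convergence, $\mathcal A$ and $\mathcal B_j$ are continuous at $\lambda=1$. There, integration by parts gives

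$$\mathcal A=-\frac\nu2\int x_0^2e^{-\nu t}dt<0,\qquad \mathcal B_j=-\frac{\kappa_j}3\int x_0^5e^{\kappa_jI}dt<0.\qquad\blacksquare$$

Let $p_0=(b_0,0,0)$. Denote the corresponding homoclinic orbit of (1) by $\gamma(t)=(x_0,y_0,x_0^2,0)$. The second loop is $\mathcal S\gamma$.

## 2.2. Choice of the parameters

Let $D=\mathrm{diag}(1,\dots,k)$ and

$$\alpha=1+a,\qquad C=\mathrm{Id}+aD,\qquad g=a\tilde g,\qquad \tilde g_j=\frac{\prod_{i=1}^k(j+i)}{\prod_{i\ne j}(j-i)}.$$

The matrix $N=D-\tilde g\mathbf 1^{T}$ has characteristic polynomial $\prod_i(t+i)$, because both polynomials are monic and they agree at $t=1,\dots,k$. Let $\|\cdot\|$ be the maximum norm in an eigenbasis of $N$, scaled so that $|\mathbf 1\cdot R|\le\|R\|$ for all $R$. Set

$$\Delta=\{(X,W)\in\mathbb R\times\mathbb R^k:\ |X|\le\tfrac32,\ \|W-gX\|\le\tfrac14\}.$$

The Poincaré map will be close to

$$\bar X=\sigma(\alpha Z|X|^\nu-1)+\mathbf 1\cdot W,\qquad \bar W=CW-\sigma g,\tag{3}$$

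where $\sigma=\pm1$ and $\sigma X\ge0$. Both signs are allowed at $X=0$.

**Lemma 2.** *For every small $a>0$ there are an irrational $\nu\in(1/2,1)$ and $r>0$ such that (3) maps $\Delta$ into its interior whenever $|Z-1|\le r$, and*

$$\chi_0:=\nu(1-r)(3/2)^{\nu-1}>(1+a/2)^{-1}.$$

*Proof.* First let $Z=\nu=1$. With $R=W-gX$, the map becomes

$$\bar X=(\alpha+\mathbf 1\cdot g)X-\sigma+\mathbf 1\cdot R,\qquad \bar R=(\mathrm{Id}+aN)R+a^2(N-\mathrm{Id})\tilde gX.$$

For small $a$ we get $|\bar X|\le5/4$ and $\|\bar R\|\le(1-a)/4+O(a^2)<1/4$. As $(Z,\nu)\to(1,1)$, the map (3) converges uniformly to this one. Also $\chi_0\to1$ as $(r,\nu)\to(0,1)$. ∎

We fix a small $a$, then $\nu$ and $r$ from Lemma 2, and then $\lambda$ and $\kappa_j$ from Lemma 1. Since $I(\infty)\to4$ as $\lambda\to1$, we can arrange that

$$1,\lambda,\nu\text{ are rationally independent},\qquad \max x_0^2<3,\qquad |b_0|+\textstyle\sum_j\kappa_j<\frac16.$$

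## 2.3. Dissipativity and equilibria

The divergence of (1) is

$$-(\lambda-1)-\nu-k\varepsilon+\left(b+\textstyle\sum_j\kappa_j\right)z.$$

For $p$ near $p_0$ and $\varepsilon\ge0$, it is negative on $|z|\le3$, a neighborhood of both loops. The Jacobian on the subspace $\mathcal E=\{x=y=z=0\}$ is block triangular, which gives Table 1.

| Case | Equilibria | Eigenvalues | Index |
|---|---|---|---|
| $\varepsilon=0$ | every point of $\mathcal E$ | $1,\ -\lambda,\ -\nu,\ 0$ ($k$ times) | 1 |
| $\varepsilon>0$ | the origin | $1,\ -\lambda,\ -\nu,\ -\varepsilon$ ($k$ times) | 1 |

**Table 1. The equilibria on $\mathcal E$. The index counts unstable eigenvalues.**

**Lemma 3.** *For $\varepsilon=0$ and $p$ near $p_0$, there are coordinates $(\xi,\eta,\zeta,\omega)$ near the origin, jointly $C^2$ in the state and $p$, in which*

$$\dot\xi=\xi,\qquad\dot\eta=-\lambda\eta,\qquad\dot\zeta=-\nu\zeta,\qquad\dot\omega=0.\tag{4}$$

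*On $\mathcal E$ we have $\xi=\eta=\zeta=0$ and $\omega=w$. Under $\mathcal S$, the function $\zeta$ is even and the others are odd.*

*Proof.* We use Takens' theorem [16]. If the eigenvalues with nonzero real part at a zero of a $C^\infty$ vector field are nonresonant, then there are local coordinates of any finite smoothness in which $\dot c=h(c)$ and $\dot v=M(c)v$. Here $c$ denotes the center variables and $v$ the hyperbolic ones.

Apply this to (1) together with $\dot p=0$. The equilibria $\mathcal E\times\{p\}$, with $p$ varying, fill a manifold of the center dimension, so $h\equiv0$. By Table 1, $M(c)$ has the constant simple eigenvalues $1,-\lambda,-\nu$. Diagonalizing it gives $\xi,\eta,\zeta$. Let $\omega$ be the $w$-coordinate of the equilibrium labelled by $c$.

For fixed $p$, the differentials of these functions at the origin form a basis of left eigenvectors, so the functions are coordinates. The differentials have the stated parities. Replacing each function by its odd or even part therefore preserves the differentials and (4). ∎

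Multiplying $\xi,\eta,\zeta$ by constants, we may assume that (4) holds in a box $|\xi|,|\eta|,|\zeta|\le2$, $|\omega|\le\omega_0$. The loop $\gamma$ decays like $e^{-\lambda t}$ as $t\to+\infty$. We may thus assume that it leaves along the positive $\xi$-axis and returns along the positive $\eta$-axis.

# 3. Global behavior of the attractor

For a flow $\varphi^t$, let $s_1\ge\dots\ge s_n$ be the singular values of $D\varphi^t(q)$, and put $LE_i(q,t)=t^{-1}\ln s_i$.

An invariant probability measure is *SRB* if it has absolutely continuous conditional measures on unstable manifolds. It is *physical* if it gives the time averages of a set of initial conditions of positive volume. The $C^\infty$ topology is taken on a fixed large ball.

**Theorem.** *Let $n\ge4$. There are parameters for (1), with $\varepsilon>0$ and with $(p,\varepsilon)$ arbitrarily close to $(p_0,0)$, a nonempty bounded open set $U\subset\mathbb R^n$, and $c>0$ with the following property. For (1), and for every vector field sufficiently $C^\infty$-close to it:*

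1. *$\varphi^t(\overline U)\subset U$ for all $t>0$, and the divergence is negative on $\overline U$.*
2. *For Lebesgue almost every $q\in U$,*
$$\liminf_{t\to\infty}LE_{n-2}(q,t)\ge c,\qquad \lim_{t\to\infty}LE_{n-1}(q,t)=0,\qquad \limsup_{t\to\infty}LE_n(q,t)<0.$$
3. *For almost every $q\in U$, every limit of the measures $t^{-1}\int_0^t\delta_{\varphi^s(q)}ds$ is an average of ergodic SRB measures with exponents*
$$LE_1\ge\dots\ge LE_{n-2}\ge c,\qquad LE_{n-1}=0,\qquad LE_n<0.$$
*In particular, such an ergodic measure exists. It is physical, has positive entropy, and has Kaplan–Yorke dimension strictly between $n-1$ and $n$.*

For $n=4$, the spectrum $(+,+,0,-)$ thus occurs on an open set of quadratic vector fields.

## 3.1. Transit along the loops

Following orbits near $\gamma$ from $\{\xi=1\}$ to $\{\eta=1\}$ defines a $C^2$ map

$$G(\eta,\zeta,\omega;p)=(\bar\xi,\bar\zeta,\bar\omega),\qquad G(0;p_0)=0.$$

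Its transit time is $C^2$ and bounded. The transit from $\{\xi=-1\}$ to $\{\eta=-1\}$ is obtained by symmetry.

**Lemma 4.** *At $(0;p_0)$,*

$$A:=\frac{\partial\bar\xi}{\partial\zeta}\ne0,\qquad B_j:=\frac{\partial\bar\xi}{\partial\omega_j}\ne0,\qquad\frac{\partial\bar\omega}{\partial\zeta}=0,\qquad\frac{\partial\bar\omega}{\partial\omega}=C.$$

*Moreover, $p\mapsto G(0;p)$ is a local diffeomorphism at $p_0$.*

*Proof.* Let $V=(\hat x,\hat y,\hat u,\hat w)$ be a variation along $\gamma$, with parameter variation $\hat p=(\hat b,\hat\delta,\hat\mu)$. Put $\ell=\rho\,(\dot x_0\hat y-\dot y_0\hat x)$. The variational equations give

$$\begin{aligned}\dot{\hat u}&=-\nu\hat u+\hat\delta x_0^2,\\ \dot{\hat w}_j&=\kappa_jx_0^2\hat w_j-\hat\mu_jx_0,\\ \dot\ell&=\rho y_0\left[(b_0y_0-x_0)\hat u+x_0^2\,\mathbf 1\cdot\hat w+\hat b\,x_0^2y_0\right].\end{aligned}\tag{5}$$

At the origin and for $p=p_0$, the fields $\partial_\xi,\partial_\eta$ span the $(x,y)$-plane, $\partial_\zeta$ is a multiple of $\partial_z$, and $\partial_{\omega_j}=\partial_{w_j}$. Along $\gamma$, these fields differ from their values at the origin by $O(|\gamma(t)|)$.

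*State derivatives.* Let $\hat p=0$. By (4), for large $t$,

$$V=\Xi e^t\partial_\xi+\Omega\cdot\partial_\omega+O(e^{-\nu t}).$$

Here $\Omega$ is the variation of $\bar\omega$, and $\Xi$ is a fixed nonzero multiple of the variation of $\bar\xi$. The vector $e^t\rho\,\dot\gamma$ tends to a nonzero multiple of $\partial_\eta$, so $\ell(+\infty)$ is a fixed nonzero multiple of $\Xi$. The $w$-component of $e^t\partial_\xi$ is $O(e^{(1-\lambda)t})$, so $\hat w(+\infty)=\Omega$.

Suppose $V=e^{-\nu t}\partial_\zeta$ near $t=-\infty$. Then $\hat u$ is a nonzero multiple of $e^{-\nu t}$, and $\hat w(-\infty)=0$, $\ell(-\infty)=0$. By (5), $\hat w\equiv0$ and $\ell(+\infty)$ is a nonzero multiple of $\mathcal A$.

Suppose $V=\partial_{\omega_j}$ near $t=-\infty$. Then $\hat u=O(e^t)$ there, which forces $\hat u\equiv0$. Also $\hat w_j=e^{\kappa_jI}$, the other components of $\hat w$ vanish, and $\ell(-\infty)=0$. Hence $\ell(+\infty)=\mathcal B_j$ and $\hat w_j(+\infty)=1+ja$. Lemma 1 now gives the four relations.

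*Parameter derivatives.* Suppose $D_pG(0;p_0)\hat p=0$. Let $V$ be the corresponding variation of the unstable separatrix of the origin. The coordinates of Lemma 3 fix the origin for every $p$. Thus $V=O(e^t)$ at $-\infty$ and $V=O(e^{-\lambda t})$ at $+\infty$.

It follows that $e^{\nu t}\hat u$, $e^{-\kappa_jI}\hat w_j$ and $\ell$ vanish at both ends. Integrating (5) gives, in turn,

$$\hat\delta\int e^{\nu t}x_0^2=0,\qquad\hat\mu_j\int e^{-\kappa_jI}x_0=0,\qquad\hat b\int\rho x_0^2y_0^2=0.$$

The first two give $\hat u\equiv0$ and $\hat w\equiv0$, which are used in the third. All these integrals are positive, so $\hat p=0$. ∎

## 3.2. The Poincaré map

For small $\theta>0$, Lemma 4 provides $p=p(\theta)$, tending to $p_0$ as $\theta\to0$, such that

$$G(0;p)=\left(-\theta,\ \frac\alpha A\theta^{1-\nu},\ \left(-\frac{\theta g_j}{B_j}\right)_{j=1}^k\right).$$

Let $f_0$ be the field (1) with this $p$ and $\varepsilon=0$. We rescale the sections as follows, with $\omega_j=\theta W_j/B_j$ on all of them:

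$$\text{on }\eta=\pm1:\quad\xi=\theta X,\quad\zeta=\frac\alpha A\theta^{1-\nu}Z;\qquad\qquad\text{on }\xi=\pm1:\quad\eta=\theta H,\quad\zeta=\frac\alpha A\theta P.$$

Let $Q$ be the union of the two sets $\{(X,W)\in\Delta,\ |Z-1|\le r\}$ in the sections $\eta=\pm1$.

A point of $Q$ with $X=0$ converges to an equilibrium. Any other point reaches $\xi=\sigma=\mathrm{sgn}\,X$ after time $-\ln(\theta|X|)$, with $W$ unchanged and

$$H=\pm\theta^{\lambda-1}|X|^\lambda,\qquad P=Z|X|^\nu.\tag{6}$$

By Lemma 4, Taylor's formula and symmetry, it then arrives on $\eta=\sigma$ at

$$\begin{aligned}\bar X&=\sigma(\alpha P-1)+\mathbf 1\cdot W+eH+o(1),\\ \bar W&=CW-\sigma g+e'H+o(1),\\ \bar Z&=1+O(\theta^\nu).\end{aligned}\tag{7}$$

Here $e\in\mathbb R$ and $e'\in\mathbb R^k$ are constants. The error estimates hold as $\theta\to0$ in the $C^1$ norm on bounded sets of $(H,P,W)$.

Let $T$ be the composition of (6) and (7), and let $\tau$ be the total travel time. We call this trip a *cycle*. For a vector $v=(dX,dZ,dW)$ tangent to the section, put

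$$|v|_*=\max\left(|dX|,\ \tfrac{2k}a|dW|_\infty\right).$$

Call an $(n-2)$-dimensional subspace *admissible* if $|dZ|\le\theta^{\nu/2}|v|_*$ for all its vectors.

**Lemma 5.** *There is $\chi>1$ such that the following hold for small $\theta$.*

*(a) The closure of $T(Q\setminus\{X=0\})$ lies in the interior of $Q$.*

*(b) $DT$ maps admissible subspaces to admissible subspaces. For $v$ in such a subspace,*

$$|DTv|_*\ge\chi|v|_*,\qquad |X|^{\nu-1}|dX|=O(|DTv|_*).$$

*Proof.* Part (a) follows from (6), (7) and Lemma 2, because $H=O(\theta^{\lambda-1})$.

For (b), let $v^e=(dP,dW)$, with the same norm $|\cdot|_*$. We have

$$dP=\sigma\nu Z|X|^{\nu-1}dX+|X|^\nu dZ,\qquad \nu Z|X|^{\nu-1}\ge\chi_0.$$

Since $\chi_0<1$, it follows that

$$|v^e|_*\ge(\chi_0-o(1))|v|_*,\qquad |X|^{\nu-1}|dX|=O(|v^e|_*),\qquad dH=o(1)\,|v^e|_*.$$

The map $(dP,dW)\mapsto(\sigma\alpha\,dP+\mathbf 1\cdot dW,\ C\,dW)$ expands $|\cdot|_*$ by at least $1+a/2$. Indeed, if the $W$-part attains the norm, it is expanded by at least $1+a$. Otherwise $|\mathbf 1\cdot dW|\le\frac a2|dP|$, and the first component is at least $(\alpha-a/2)|dP|$ in modulus.

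So (7) gives

$$|DTv|_*\ge(1+a/2-o(1))|v^e|_*,\qquad d\bar Z=O(\theta^\nu)|v^e|_*.$$

The claim follows from $\chi_0(1+a/2)>1$. ∎

## 3.3. The Lyapunov exponents for $\varepsilon=0$

Let $K$ be the closure of the forward $f_0$-orbit of $Q$. By Lemma 5(a), it is compact and forward invariant. It consists of:

- the local passages that start in $Q$;
- their limit set $K_\infty=\{\eta=\zeta=0,\ |\xi|\le1,\ \|W\|\le1/4\}$;
- the transits from $|\xi|=1$ back to $Q$.

Every orbit in $K$ either converges to a point of $\mathcal E$ or makes infinitely many cycles. As $\theta\to0$, the set $K$ shrinks to the closure of the two loops. The divergence is therefore negative on $K$.

**Lemma 6.** *For small $\theta$:*

*(a) Every ergodic measure of $f_0$ on $K$ is either a point mass on $\mathcal E$, or has $n-2$ positive exponents, one zero exponent and one negative exponent.*

*(b) The maximal invariant subset of $K$ has a dominated splitting $E\oplus F$, in which $E$ is one-dimensional and $F$ dominates $E$.*

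*Proof.* (a) An ergodic measure that is not a point mass on $\mathcal E$ gives positive mass to the complement of some neighborhood of $\mathcal E$. Each cycle spends a bounded time in that complement. By Birkhoff's theorem, the number of cycles of a typical orbit grows at least linearly with time.

By Lemma 5(b), all nonzero vectors of an admissible subspace then grow exponentially. This gives $n-2$ positive exponents. The flow direction gives a zero exponent, and the negative divergence gives a negative one.

(b) By the criterion of Bochi and Gourmelon [17], such a splitting exists if $s_n/s_{n-1}$ decays at a uniform exponential rate. We show that

$$s_n/s_{n-1}\le\mathrm{const}\cdot e^{-(\lambda-\nu)t}\qquad\text{on }K,\text{ for all }t\ge0.\tag{8}$$

Since $T$ is a local diffeomorphism, almost every point of $Q$ makes infinitely many cycles. The orbits of these points are dense in $K$, so it suffices to prove (8) along them.

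For an invertible linear map $L$ and a hyperplane $\Pi$, define

$$\Gamma(L,\Pi)=\frac{\text{norm of the induced map }\mathbb R^n/\Pi\to\mathbb R^n/L\Pi}{\text{minimal expansion of }L\text{ on }\Pi}.$$

This quantity is submultiplicative. In Euclidean norms it bounds $s_n/s_{n-1}$ from above. We take $\Pi=\Pi_0\oplus\mathbb Rf_0$ at a point of $Q$, with $\Pi_0$ admissible, and transport it by the flow. By Lemma 5(b), it has the same form at each return.

*A complete cycle.* Give $v+\beta f_0\in\Pi$ the norm $\max(|v|_*,|\beta|)$, and give the class of $\partial_Z$ unit length in the quotient. For each fixed $\theta$, these norms are uniformly equivalent to the Euclidean ones. We have

$$D\varphi^\tau(v+\beta f_0)=DTv+(\beta-d\tau(v))f_0.$$

By the estimates in the proof of Lemma 5,

$$d\tau(v)=-dX/X+O(|DTv|_*)=O(|X|^{-\nu}|DTv|_*).$$

The minimal expansion on $\Pi$ is thus at least $\mathrm{const}\cdot|X|^\nu$.

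The quotient map is multiplication by $\det DT/\det(DT|_{\Pi_0})$, where the denominator is computed in the coordinates $(dX,dW)$. By (6) and (7), the numerator is $O(\theta^{\lambda+\nu-1}|X|^{\lambda+\nu-1})$. The denominator is at least $\mathrm{const}\cdot|X|^{\nu-1}$ in modulus, because $v\mapsto v^e$ has a determinant of this size and $v^e\mapsto DTv$ is expanding.

All these constants are independent of $\theta$, and $\tau=-\ln(\theta|X|)+O(1)$. Hence

$$\Gamma\le\mathrm{const}\cdot\theta^{\lambda+\nu-1}|X|^{\lambda-\nu}\le\mathrm{const}\cdot\theta^{2\nu-1}e^{-(\lambda-\nu)\tau}.$$

Since $\nu>1/2$, we can fix $\theta$ so small that $\Gamma\le e^{-(\lambda-\nu)\tau}$.

*Part of a cycle.* On $Q$ we have $f_0=X\partial_X\mp\lambda\partial_\eta-\nu Z\partial_Z$. The vector $X\partial_X-\nu Z\partial_Z$ lies in no admissible subspace, so $\partial_\eta\notin\Pi$. By compactness, this transversality is uniform.

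Under (4), $\Pi$ therefore remains a graph of bounded slope over $(\xi,\zeta,\omega)$. So $\Gamma\le\mathrm{const}\cdot e^{-(\lambda-\nu)t}$ on any part of a local passage. The transits take bounded time and contribute a bounded factor.

An orbit segment consists of complete cycles and at most two partial ones. This proves (8). ∎

From now on $\theta$ is fixed, and constants may depend on it.

## 3.4. The trapping region

Let $f_\varepsilon$ be the field (1) with $p=p(\theta)$ and $\varepsilon>0$. Let $K_d$ be the closed $d$-neighborhood of $K$.

**Lemma 7.** *Given a small $d>0$, for every sufficiently small $\varepsilon>0$ there is a nonempty open set $U\subset K_d$ with the following property. If $|f-f_\varepsilon|<\varepsilon^2$ on $K_{2d}$, then the flow of $f$ satisfies $\varphi^t(\overline U)\subset U$ for all $t>0$.*

*Proof.* Call a piecewise $C^1$ curve $q(t)$ an *$\varepsilon$-path* if $|\dot q-f_\varepsilon(q)|<\varepsilon^2$ on each closed piece. We first show that $\varepsilon$-paths starting in $Q$ stay in $K_d$.

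The field $f_\varepsilon-f_0=-\varepsilon\,w\cdot\partial_w$ equals $-\varepsilon\,\omega\cdot\partial_\omega$ on $\mathcal E$. Put $\varrho=|\xi|+|\eta|+|\zeta|$. In the box, an $\varepsilon$-path satisfies

$$(\dot\xi,\dot\eta,\dot\zeta,\dot\omega)=(\xi,-\lambda\eta,-\nu\zeta,-\varepsilon\omega)+O(\varepsilon\varrho+\varepsilon^2).$$

Almost everywhere, therefore,

$$\tfrac d{dt}\left(|\xi|-|\eta|-|\zeta|\right)\ge\varrho/2-O(\varepsilon^2).$$

So $\int\varrho\,dt=O(1)$ over any time interval of length at most $1/\varepsilon$ spent in the box. Variation of constants now gives, uniformly in the duration of the passage,

$$(\eta,\zeta,\omega)(t)=\left(e^{-\lambda t}\eta(0),\ e^{-\nu t}\zeta(0),\ e^{-\varepsilon t}\omega(0)\right)+O(\varepsilon).\tag{9}$$

Choose a large $t_*$, and then a small $\varepsilon$. Until time $t_*$, or until it reaches $|\xi|=1$, the path is close to the $f_0$-orbit with the same initial point.

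If it has not reached $|\xi|=1$ by time $t_*$, then $|\xi(0)|\le2e^{-t_*}$. The definition of $\Delta$ gives $\|W(0)\|\le1/4+O(e^{-t_*})$. By (9), the path then stays within $O(e^{-\nu t_*}+\varepsilon)$ of $K_\infty$ until it reaches $|\xi|=1$, if it ever does.

In both cases, any exit point is as close as we wish to the compact set of exit points of $f_0$. By Lemma 5(a), the transit of $f_0$ sends this set transversally into the interior of $Q$ in bounded time. The path therefore returns to $Q$ without leaving $K_d$, and the argument repeats.

Let $U$ be the set of endpoints of $\varepsilon$-paths that start in $Q$ and have positive duration. The defining inequality is strict, so both ends of an $\varepsilon$-path can be moved slightly and independently. In particular, $U$ is open.

Orbits of $f$ in $K_{2d}$ are $\varepsilon$-paths, so $U$ and $\overline U$ are forward invariant. Finally, an orbit segment starting in $\overline U$ can be deformed into an $\varepsilon$-path that starts in $U$ and has the same endpoint. ∎

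## 3.5. Proof of the Theorem

For $\varepsilon>0$, a long passage near the origin contracts $w$, and Lemma 5(b) no longer applies. Entropy takes the place of uniform expansion.

We cut off all vector fields outside a large ball and regard them as fields on a sphere. For an invariant probability $m$, let $h(m)$ be the entropy of $\varphi^1$, and put

$$S_j(m)=\int(LE_1+\dots+LE_j)\,dm=\inf_{t>0}\frac1t\int\ln\|\wedge^jD\varphi^t\|\,dm.$$

Each $S_j$ is upper semicontinuous in the pair (field, measure). Both $h$ and $S_j$ are the averages of their values over the ergodic components of $m$.

We use three known results on diffeomorphisms of compact manifolds, applied to $\varphi^1$.

- **(A)** Entropy is at most the integrated sum of the positive exponents [18]. For $C^2$ maps, equality implies the SRB property [19]. An ergodic SRB measure of a flow, with no zero exponent other than that of the flow direction, is physical [20].
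- **(B)** Entropy is jointly upper semicontinuous in the $C^\infty$ diffeomorphism and the invariant measure [21, 22].
- **(C)** Let a compact invariant set have a dominated splitting $E\oplus F$. For Lebesgue almost every point whose limit set lies in it, every limit $m$ of the empirical measures satisfies $h(m)\ge\int\ln|\det D\varphi^1|_F|\,dm$ [15, 23].

Result (C) also holds for continuous-time averages. Their limits are obtained by averaging the discrete-time limits along the flow, and this changes neither side of the inequality.

Dominated splittings persist and vary continuously. By Lemma 6(b), for small $d$ and $f$ near $f_0$, the maximal invariant set of $f$ in $K_d$ has such a splitting. For measures on this set,

$$S_{n-1}(m)=\int\ln|\det D\varphi^1|_F|\,dm.$$

So $S_{n-1}$ is *continuous* in $(f,m)$. We may also assume that $\mathrm{div}\,f<0$ on $K_d$.

**Step 1: a uniform gap.** We claim that there are $c,d>0$ and an open $C^\infty$ neighborhood $\mathcal N$ of $f_0$ such that, for $f\in\mathcal N$ and every $f$-invariant $m$ on $K_d$,

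$$h(m)\ge S_{n-1}(m)\quad\Longrightarrow\quad S_{n-1}(m)-S_{n-3}(m)>2c.\tag{10}$$

If not, take counterexamples with $f\to f_0$ and $c,d\to0$, and pass to a limit measure $m$. It is $f_0$-invariant and supported on $K$. By (B) and the semicontinuity of $S_{n-3}$,

$$h(m)\ge S_{n-1}(m),\qquad S_{n-1}(m)-S_{n-3}(m)\le0.$$

A point mass on $\mathcal E$ has $h-S_{n-1}=-(1-\nu)<0$, by Table 1. Every other ergodic component has $h-S_{n-1}\le0$, by Lemma 6(a) and (A).

The first inequality thus forces almost every component of $m$ to be of the second kind. These components have $LE_{n-2}+LE_{n-1}>0$, which contradicts the second inequality. This proves (10).

Now choose $\varepsilon>0$ so small that $f_\varepsilon\in\mathcal N$ and Lemma 7 applies. Let $f\in\mathcal N$ satisfy $|f-f_\varepsilon|<\varepsilon^2$ on $K_{2d}$. Assertion 1 follows from Lemma 7.

**Step 2: SRB measures.** Let $m$ be an ergodic measure of $f$ on $K_d$ with $h(m)\ge S_{n-1}(m)$. By (10), $LE_{n-2}+LE_{n-1}>2c$. Hence $LE_{n-2}>c$ and $h(m)\ge S_{n-1}(m)>0$.

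So $m$ is not a point mass, and it has a zero exponent. The negative divergence gives $LE_n<0$, and therefore $LE_{n-1}=0$. Thus $S_{n-1}(m)$ is the sum of the positive exponents. By (A), $h(m)=S_{n-1}(m)$, and $m$ is SRB and physical. The sum of all the exponents is negative, so its Kaplan–Yorke dimension is

$$n-1+\frac{S_{n-1}(m)}{|LE_n|}\in(n-1,n).$$

We have shown that every ergodic measure on $K_d$ satisfies $h\le S_{n-1}$, with equality only for such SRB measures. By (C), for almost every $q\in U$, every limit $m$ of the time averages satisfies $h(m)\ge S_{n-1}(m)$. Almost all its ergodic components must then give equality. This is assertion 3.

**Step 3: typical orbits.** Take such a point $q$, and a sequence $t_i\to\infty$ along which its time averages converge to $m$. Subadditivity gives

$$\limsup_i\,(LE_1+\dots+LE_j)(q,t_i)\le S_j(m)\qquad\text{for all }j.$$

The orbit of $q$ eventually enters the domain of the invariant cone field around $F$, and hyperplanes in that cone converge to $F$ under the flow. Their volume growth gives

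$$\liminf_i\,(LE_1+\dots+LE_{n-1})(q,t_i)\ge S_{n-1}(m).$$

Subtract the first bound, with $j=n-3$ and then $j=n-2$, from the second. By (10) and Step 2,

$$\liminf_i\,(LE_{n-2}+LE_{n-1})(q,t_i)\ge2c,\qquad\liminf_i\,LE_{n-1}(q,t_i)\ge0.$$

Every sequence of times has a subsequence of this kind, so both bounds hold as $t\to\infty$. Since $LE_{n-2}\ge LE_{n-1}$, we get $\liminf LE_{n-2}\ge c$. Liouville's formula gives $\limsup LE_n<0$.

It remains to bound $LE_{n-1}$ from above. Every invariant measure on $K_d$ has $LE_n<0$, so the bundle $E$ is uniformly contracted. As usual, it extends to an exponentially contracted line field on the basin of the attracting set.

The vector $f(q)$ does not lie in this line. Otherwise the orbit would converge to an equilibrium, contrary to assertion 3. The images $D\varphi^tf(q)=f(\varphi^tq)$ are bounded. So $D\varphi^t(q)$ is bounded on the plane spanned by $f(q)$ and this line, and $s_{n-1}$ is bounded by the min–max principle. Hence $LE_{n-1}(q,t)\to0$, which completes assertion 2. ∎

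# 4. Concluding remarks

System (1) lowers the degree of the model in [3] from three to two, and its hyperchaos is proved. Unlike the hyperchaotic set in [4], it governs almost every orbit of an open region for all time. In particular, $U$ contains no stable periodic orbit, either for (1) or for any sufficiently close field.

The number of positive exponents cannot be increased. In a dissipative flow, every ergodic measure other than an equilibrium has a zero exponent and a negative one. The Theorem attains the resulting bound $n-2$ in every dimension $n\ge4$.

The parameters are chosen small in the order $a$, $1-\nu$, $\lambda-1$, $\theta$, $\varepsilon$, and we give no numerical thresholds for them. The word attractor refers here to the attracting set $\bigcap_{t>0}\varphi^t(\overline U)$. We do not prove that it is transitive or that its physical measure is unique. Whether the attractors displayed in [1–3] are hyperchaotic at their published parameter values is a separate question, which this paper does not settle.
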